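\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}[lem]{Problem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Haar}{\mathrm{H}}
\newcommand{\sg}[1]{\langle #1 \rangle}

\begin{document}
\title{On inner abelian groups all of whose Haar graphs are Cayley graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Haar graph of a group $H$ is a bipartite graph on which $H$ acts by automorphisms, regularly on each of the two parts. Feng, Kov\'acs and Yang proved that $D_6$, $D_8$, $D_{10}$ and $Q_8$ are the only finite inner abelian (that is, minimal non-abelian) groups whose Haar graphs are all Cayley graphs. In this paper, we give a short, self-contained proof that needs neither a computer nor the classification of inner abelian groups. The main step is a count of common neighbours, which shows that if all Haar graphs of a finite group are vertex-transitive, then every non-normal subgroup has order $2$. As an application, we recover the fact that such a group is solvable.
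\end{abstract}

\section{Introduction}

Let $H$ be a finite group and let $S\subseteq H$. The {\em Haar graph} $\Haar(H,S)$ has as its vertex set the union of two copies $H_0=\{h_0 : h\in H\}$ and $H_1=\{h_1 : h\in H\}$ of $H$, and its edges are the pairs $\{h_0,(sh)_1\}$ with $h\in H$ and $s\in S$ (see Hladnik et al.~\cite{HMP}). A graph is a {\em Cayley graph} if some group of its automorphisms is regular on the vertices. In particular, Cayley graphs are vertex-transitive. Haar graphs of abelian groups are always Cayley graphs, and Est\'elyi and Pisanski asked which other groups behave in this way.

\begin{prob}\label{EP1}
{\rm (\cite[Problem~1]{EP})} For which finite non-abelian groups $H$ is $\Haar(H,S)$ a Cayley graph for every $S\subseteq H$?
\end{prob}

They answered the question for the dihedral groups $D_{2n}$ of order $2n$ (see \cite[Theorem~8]{EP}). Feng, Kov\'acs and Yang~\cite{FKY} answered it for the {\em inner abelian} groups, that is, the non-abelian groups with no proper non-abelian subgroup. Their proof runs through the classification of these groups by R\'edei and by Miller and Moreno, and it uses Schur rings, lexicographic products, the dihedral case and several {\sc Magma} computations. Problem~\ref{EP1} was then solved in full by Feng, Kov\'acs, Wang and Yang~\cite{FKWY}, who take the inner abelian case as their starting point; the only further group is $Q_8\times\Z_2$, where $Q_8$ is the quaternion group. Morris and Spiga~\cite{MS} obtained a second solution from their classification of the groups with a Haar graphical representation, which uses both a computer and the classification of finite simple groups.

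The purpose of this paper is to give an elementary proof of \cite[Theorem~1.2]{FKY}, together with its converse. Condition (ii) below is implicit in \cite{FKY}.

\begin{thm}\label{1}
The following are equivalent for a finite inner abelian group $H$.
\begin{enumerate}[(i)]
\item Every Haar graph of $H$ is a Cayley graph.
\item Every Haar graph of $H$ is vertex-transitive.
\item $H$ is isomorphic to $D_6$, $D_8$, $D_{10}$ or $Q_8$.
\end{enumerate}
\end{thm}

We never determine the automorphism group of a Haar graph. We only compare the numbers $|S\cap Sg|$ with the numbers $|S\cap gS|$, for three sets $S$ built from a non-normal subgroup $K$. The new step is Lemma~\ref{L2}, which holds in every finite group and replaces the case analysis of \cite{FKY}.

Several ingredients have earlier sources. Telling the two parts of a bipartite graph apart by vertices with equal neighbourhoods goes back to Folkman~\cite{F}. Common neighbours in Haar graphs are counted in \cite{EP,FKWY,FKY,MS} as a step towards finding the automorphism group. Closest to our first set, $K\cup\{a,ab\}$, is a construction of Morris and Spiga~\cite[Section~3]{MS}, who add such a pair to eight powers of an element $b$ of order at least $12$. Our second set, $K\cup aK$, is a standard example in the comparison of $SS^{-1}$ with $S^{-1}S$ (see \cite{DHK}; the groups in which these two sets always have equal size are studied in \cite{HKLM,MoS}). Our third set appears in \cite[Remark~1]{EP}, where its Haar graph over $D_{2n}$ was found by computer not to be vertex-transitive for $6\le n\le 100$.

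Section~2 recalls two known facts, with proofs. Section~3 contains the counting argument. In Section~4 we prove Theorem~\ref{1} and give the application to non-solvable groups.

\section{Preliminaries}

Groups and graphs are finite throughout. We write $\G(v)$ for the set of neighbours of a vertex $v$ of a graph $\G$. In $\G=\Haar(H,S)$ we have
\begin{equation}\label{Eq-nbr}
\G(g_0)=(Sg)_1 \quad\text{and}\quad \G(g_1)=(S^{-1}g)_0 \qquad (g\in H).
\end{equation}
The right translations $R(g):h_i\mapsto (hg)_i$ form a group $R(H)$ of automorphisms of $\G$, with orbits $H_0$ and $H_1$. The following is a special case of a criterion of Est\'elyi and Pisanski.

\begin{prop}\label{P-Cay}
{\rm (\cite[Theorem~2]{EP})} If $S^\alpha=S^{-1}$ for some $\alpha\in\Aut(H)$ with $\alpha^2=1$, then $\Haar(H,S)$ is a Cayley graph.
\end{prop}

\begin{proof}
The involution $\delta:h_i\mapsto (h^\alpha)_{1-i}$ maps the edge $\{h_0,(sh)_1\}$ to $\{(s^\alpha h^\alpha)_0,(h^\alpha)_1\}$, which is an edge because $(s^\alpha)^{-1}\in S$. Since $\delta R(g)\delta=R(g^\alpha)$, the transitive group $\sg{R(H),\delta}$ has order $2|H|$, and so it is regular.
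\end{proof}

We also need a weak form of Dedekind's theorem. The textbook argument (see \cite[5.3.7]{Rob}) is short, and we include it for completeness.

\begin{prop}\label{P-Ded}
{\rm (\cite{D})} A non-abelian group in which every subgroup is normal has a subgroup isomorphic to $Q_8$.
\end{prop}

\begin{proof}
The group is the direct product of its Sylow subgroups, so we may assume that it is a $p$-group. Choose non-commuting elements $a$ and $b$, of orders $p^m\ge p^n$, with $m+n$ minimal. By normality, $c=[b,a]$ lies in $\sg{a}\cap\sg{b}$, and so commutes with $a$ and $b$. By minimality, $c^p=[b^p,a]=1$. Also $n\ge 2$, since $b\notin\sg{a}$.

Put $e=p^{m-n}$ and $f=p^{n-1}$. Each of $a^{ef}$ and $b^f$ generates $\sg{c}$. After replacing $a$ by a suitable generator of $\sg{a}$, and $c$ accordingly, we have $a^{ef}b^f=1$. As $a^eb$ does not commute with $a$, minimality gives
$$
1\ne (a^eb)^f=a^{ef}b^fc^{ef(f-1)/2}=c^{ef(f-1)/2}.
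$$
Thus $p\nmid ef(f-1)/2$, which forces $e=1$ and $f=p=2$. Hence $a^2=b^2=c$ is an involution, and $\sg{a,b}\cong Q_8$.
\end{proof}

\section{Properties of vertex-transitive Haar graphs}

In this section $H$ is an arbitrary finite group.

\begin{lem}\label{L1}
Let $S\ne\emptyset$, and let $\Haar(H,S)$ be vertex-transitive. Then, for every $m\ge 1$,
$$
\big|\{g\in H : |S\cap Sg|\ge m\}\big|=\big|\{g\in H : |S\cap gS|\ge m\}\big|.
$$
In particular, the subgroups $\{g : Sg=S\}$ and $\{g : gS=S\}$ have the same order.
\end{lem}

\begin{proof}
By Eq.~\eqref{Eq-nbr}, the vertices $1_0$ and $g_0$ have $|S\cap Sg|$ common neighbours, while $1_1$ and $(g^{-1})_1$ have $|S^{-1}\cap S^{-1}g^{-1}|=|S\cap gS|$. Vertices in different parts have none. So the two sides count the vertices that share at least $m$ neighbours with $1_0$ and with $1_1$, respectively, and they are equal by vertex-transitivity. For the last statement take $m=|S|$.
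\end{proof}

\begin{lem}\label{L2}
Suppose that every Haar graph of $H$ is vertex-transitive. Let $K\le H$, and let $a\in H$ be an element that does not normalize $K$. Then $|K|=2$, and the coset $aK$ contains an involution.
\end{lem}

\begin{proof}
Choose $b\in K$ with $aba^{-1}\notin K$, and put
$$
T=\{a,ab\}\quad\text{and}\quad S=K\cup T.
$$
Note that $b\ne 1$ and $K\cap T=\emptyset$. Since $S\cap Sb$ contains $K\cup\{ab\}$, Lemma~\ref{L1} with $m=|K|+1$ gives an element $g\ne 1$ such that
$$
|S\cap gS|>|K|.
$$
If $g\in K$, then $S\cap gS=K\cup(T\cap gT)$, so $T$ meets $gT$. This means that $ga=ab$ or $gab=a$, and then $aba^{-1}=g^{\pm1}\in K$, a contradiction. Hence $g\notin K$. Now $K\cap gK=\emptyset$, so $S\cap gS\subseteq T\cup gT$, and we obtain $|K|<4$.

Thus $K$ has prime order, and therefore $K\cap aKa^{-1}=1$. Put
$$
U=K\cup aK\quad\text{and}\quad L=\{h\in H : hU=U\}.
$$
Since $UK=U$, Lemma~\ref{L1} gives $|L|\ge |K|$. On the other hand, $L$ permutes the two cosets $K$ and $aK$ by left multiplication. This action is faithful, because an element fixing both cosets lies in $K\cap aKa^{-1}$. Hence $|L|=|K|=2$. The involution in $L$ maps $K$ to $aK$, and so it belongs to $aK$.
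\end{proof}

\section{Proof of Theorem~\ref{1}}

We write $D_{2n}=\sg{r,b \mid r^n=b^2=1,\ brb=r^{-1}}$.

\begin{proof}[Proof of Theorem~\ref{1}]
Clearly (i) implies (ii).
\medskip

\noindent{\bf (iii) implies (i).} Given $S\subseteq H$, we exhibit an automorphism $\alpha$ as in Proposition~\ref{P-Cay}.

Let $H=D_{2n}$ with $n\le 5$, and write $S=X\cup Yb$ with $X,Y\subseteq\sg{r}$. Either $Y$ or $\sg{r}\setminus Y$ has at most two elements. If this set is $\{x,y\}$, possibly with $x=y$, put $v=xy$; if it is empty, put $v=1$. The permutation $h\mapsto h^{-1}v$ of $\sg{r}$ preserves this set and its complement, so $Y^{-1}v=Y$. The automorphism $\alpha:r\mapsto r^{-1},\ b\mapsto vb$ then satisfies $\alpha^2=1$ and $S^\alpha=X^{-1}\cup Yb=S^{-1}$.

Let $H=Q_8$. If $S\cap\sg{w}$ is closed under inversion for some $w$ of order $4$, take $\alpha$ to be conjugation by $w$, which fixes $\sg{w}$ pointwise and inverts the other four elements. Otherwise $S$ has exactly three elements of order $4$, say $u$, $v$ and $w$, where $H=\sg{u,v}$ and $w=(uv)^{\pm1}$. The automorphism $\alpha:u\mapsto v^{-1},\ v\mapsto u^{-1}$ inverts $w$ and fixes the centre pointwise. In both cases $\alpha^2=1$ and $S^\alpha=S^{-1}$.
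\medskip

\noindent{\bf (ii) implies (iii).} If every subgroup of $H$ is normal, then $H$ contains $Q_8$ by Proposition~\ref{P-Ded}, and so $H\cong Q_8$ because $H$ is inner abelian.

Otherwise some $a\in H$ fails to normalize some $K\le H$. By Lemma~\ref{L2}, $K=\sg{b}$ has order $2$ and $aK$ contains an involution $t$. Like $a$, the element $t$ does not normalize $K$, so $tb\ne bt$. As $H$ is inner abelian, $H=\sg{t,b}=D_{2n}$, where $r=tb$ has order $n\ge3$.

Suppose that $n\ge 6$, and put
$$
S=K\cup rK\cup r^3K.
$$
Since $Sb=S$, Lemma~\ref{L1} gives an element $g\ne1$ with $gS=S$. Label the coset $r^iK$ by $i\in\Z_n$. Left multiplication by $r^j$ or by $r^jb$ acts on the labels as $i\mapsto j+i$ or $i\mapsto j-i$, respectively. So $g$ is a non-identity symmetry of the $n$-cycle that preserves $\{0,1,3\}$. But for $n\ge6$ the three distances between these points are $1$, $2$ and $3$, so $g$ fixes each of the points. A symmetry of the cycle that fixes $0$ and $1$ is the identity, a contradiction. Hence $n\in\{3,4,5\}$.
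\end{proof}

Finally, Lemma~\ref{L2} yields the application given in \cite[Section~4]{FKY}, with no appeal to the list of simple $\{2,3,5\}$-groups used there.

\begin{cor}
Every finite non-solvable group has a Haar graph that is not vertex-transitive, and hence is not a Cayley graph.
\end{cor}

\begin{proof}
Suppose that all Haar graphs of $H$ are vertex-transitive. By Lemma~\ref{L2}, the Sylow subgroups of $H$ of odd order are normal. Their product is a nilpotent normal subgroup whose index is a power of $2$, so $H$ is solvable.
\end{proof}

\end{document}
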